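\documentclass[runningheads,12pt]{llncs}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{etoolbox}
\AtEndEnvironment{proof}{\phantom{}\qed}
\usepackage[scale=0.82]{geometry}
\newtheorem{observation}{Observation}
\newcommand{\lmcsi}{\textit{L-MCSI}}
\newcommand{\Up}{\mathtt{Upper}}
\newcommand{\Lo}{\mathtt{Lower}}
\newcommand{\Door}{\mathtt{Door}}
\newcommand{\Forbid}{\mathtt{Forbid}}

\begin{document}
\title{Tight bounds for largest minimum color-spanning intervals with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight bounds for largest minimum color-spanning intervals}
\institute{}
\maketitle

\begin{abstract}
We are given $n$ intervals on a line, colored with $k$ colors, and must pick a point from each so that the shortest interval containing all colors is as long as possible. Acharyya, Keikha, Saumell and Silveira solved this problem in $O(n\log^2 n)$ time for two colors and unit intervals, and asked for an efficient algorithm for more colors. For intervals of arbitrary lengths, we solve it in $O(n\log n)$ time when $k=2$, and in $O(n^{k-2}\log^{k+4}n)$ time for every fixed $k\ge3$. The first bound is optimal for unsorted input. In the second, the exponent $k-2$ is optimal under the Strong Exponential Time Hypothesis, even for unit intervals. When $k$ is part of the input, the problem is strongly NP-hard and W[2]-hard.
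\end{abstract}

\keywords{Color-spanning interval \and Imprecise points \and Algorithms \and Lower bounds}

\section{Introduction}
A region is \emph{color-spanning} for a set of colored sites if it contains a site of every color. Small regions of this kind are good locations for a facility that needs a supplier of each type nearby. When the sites are known only up to regions of uncertainty, the size of the smallest color-spanning region depends on where they really are, and one would like to know its worst possible value. We consider this question on the real line.

\medskip\noindent\textbf{Largest minimum color-spanning interval (\lmcsi):}
The input consists of $n$ closed intervals, each having one of $k\ge2$ colors. Choose a point in every interval so as to maximize the length of a shortest interval that contains chosen points of all $k$ colors.
\medskip

The problem was introduced, for sorted unit intervals, by Acharyya, Keikha, Saumell and Silveira~\cite{AKSS}. Their main theorem is an $O(n\log^2n)$-time algorithm for $k=2$, and their main open problem is the case $k>2$.

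\paragraph{Contributions}
We give algorithms and matching lower bounds for every number of colors. The algorithms are deterministic and accept unsorted intervals of arbitrary lengths. The lower bounds hold for unit intervals.
\begin{itemize}
\item For $k=2$ the problem can be solved in $O(n\log n)$ time (Theorem~\ref{thm:main}). This is optimal for unsorted input (Proposition~\ref{prop:benor}). After sorting, the decision version takes $O(n)$ time (Theorem~\ref{thm:two}), compared with $O(n\log n)$ in~\cite{AKSS}.
\item For every fixed $k\ge3$ it can be solved in $O(n^{k-2}\log^{k+4}n)$ time (Theorem~\ref{thm:main}). In particular, three colors still take near-linear time.
\item For no $k\ge4$ and $\varepsilon>0$ can it be solved in $O(n^{k-2-\varepsilon})$ time, unless the Strong Exponential Time Hypothesis (SETH) fails. For unbounded $k$ it is strongly NP-hard, and it is W[2]-hard with parameter $k$ (Theorem~\ref{thm:lower}).
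\end{itemize}
All these results start by sliding a window along the line and recording a color that is \emph{missing} from it. This gives a scheduling problem in which the colors work in shifts and must rest between shifts.

\paragraph{Related work}
Besides the two-color algorithm, the paper~\cite{AKSS} has a linear-time algorithm for sorted, pairwise disjoint intervals and any $k$. We know of no earlier result for three or more colors that allows intervals of different colors to overlap. In the plane, the analogous problem is NP-hard for unit disks and two colors~\cite{AJKLS}. The uncolored relative of \lmcsi\ is dispersion on intervals, for which see Li and Wang~\cite{LW}.

We take several ideas from~\cite{AKSS}. Our orbits (Section~\ref{sec:many}) are a $k$-color counterpart of their maximal tabular subsolutions, and we also handle them by folding the line modulo a period. Lemma~\ref{lem:cand} extends their description of the optimal value from two colors to $k$. The search for this value uses weighted medians as in~\cite{FJ}, and parametric search~\cite{Meg,Cole}. In the lower bound, splitting the variables of a formula into groups follows P\u{a}tra\c{s}cu and Williams~\cite{PW}. Forcing exact values through a tight total is familiar from hardness proofs for bin packing~\cite{JKMS,BDW}.

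\subsection{Definitions and notation}
The input intervals are $I_i=[a_i,b_i]$, for $1\le i\le n$. The colors are $0,\dots,k-1$, and each of them occurs. A \emph{realization} chooses a \emph{representative} $r_i\in I_i$ for every $i$. The optimal value, which is attained by compactness, is denoted by $q^*$.

A number $q>0$ is \emph{feasible} if $q\le q^*$. Equivalently, there is a realization, called a \emph{solution}, in which every open interval of length $q$ misses some color. The \emph{decision problem} asks whether a given $q$ is feasible, and for a solution if it is. The algorithms run on a real RAM. In Sections~\ref{sec:many} and~\ref{sec:opt}, the hidden constants depend on $k$.

\section{Preliminaries}
Fix $q>0$. The \emph{deadline} of color $c$ at time $t$ is
\[
D_c(t)=\min\{b_i: I_i\text{ has color }c\text{ and }a_i>t\}-q,
\]
where $\min\emptyset=\infty$. Thus $t'\le D_c(t)$ if and only if $(t,t'+q)$ contains no input interval of color $c$. The function $D_c$ is nondecreasing, and it is constant on $[a,a')$ when $a<a'$ are consecutive left endpoints of color $c$.

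\begin{definition}
A \emph{schedule} consists of colors $c_0,\dots,c_m$ and \emph{switches} $\min_i a_i\le t_1\le\dots\le t_m$ such that, with $t_0=-\infty$ and $t_{m+1}=\infty$,
\begin{itemize}
\item[(S1)] $t_{j+1}\le D_{c_j}(t_j)$ for all $j$;
\item[(S2)] $t_j\ge t_{i+1}+q$ whenever $i<j$ and $c_i=c_j$.
\end{itemize}
We call $[t_j,t_{j+1}]$ a \emph{shift} of color $c_j$.
\end{definition}

\begin{lemma}\label{lem:schedule}
The value $q$ is feasible if and only if there is a schedule.
\end{lemma}
\begin{proof}
Suppose that a schedule is given, and let $G_j=(t_j,t_{j+1}+q)$. For each color $c$, the open intervals $G_j$ with $c_j=c$ are pairwise disjoint by (S2). By (S1), none of them contains an input interval of color $c$. Since an input interval is connected, their union does not contain one either. Choose the representatives of color $c$ outside this union. For $t\in[t_j,t_{j+1}]$, the window $(t,t+q)$ lies in $G_j$, so it misses $c_j$.

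Conversely, take a solution. A \emph{hole} of color $c$ is a maximal open interval $(u,v)$ with no representative of color $c$. The intervals $[u,v-q]$, over all holes of length at least $q$, cover $\mathbb R$. Take an inclusion-minimal subcover $[u_j,v_j-q]$, $0\le j\le m$, sorted from left to right. Then $u_0=-\infty$, $v_m=\infty$, and $u_j<u_{j+1}\le v_j-q$. Let $t_j=u_j$, and let $c_j$ be the color of the $j$th hole. The interval $(t_j,t_{j+1}+q)$ lies in that hole, which gives (S1). If $i<j$ and $c_i=c_j$, the two holes are disjoint, so $t_j\ge v_i\ge t_{i+1}+q$.
\end{proof}

For sorted input, the first half of the proof turns a schedule into a solution in $O(n+m)$ time.

\begin{observation}\label{obs:dense}
Condition (S2) implies $t_{j+k-1}\ge t_j+q$. Hence any $k$ switches span a length of at least $q$.
\end{observation}
Indeed, two of the $k+1$ colors $c_{j-1},\dots,c_{j+k-1}$ coincide.

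We build schedules from left to right. A \emph{state} is a pair $(c,T)$, where $c$ is the color of the current shift and $T\in\mathbb R^k$. The coordinate $T_c$ is the start of that shift and is called the \emph{time} of the state. For $d\ne c$, the coordinate $T_d$ is the earliest time at which $d$ may take over. A \emph{move} $(d,s)$ with $d\ne c$ is \emph{legal} if $T_d\le s\le D_c(T_c)$. It leads to $(d,T')$, where
\begin{equation}\label{eq:move}
T'_c=s+q,\qquad T'_e=\max(T_e,s)\quad\text{for }e\ne c.
\end{equation}
Let $\tau_0=\min_i a_i-q$. For each color $c$ there is an \emph{initial} state, with $T_c=\tau_0$ and all other coordinates equal to $\tau_0+q$. A state is \emph{final} if $D_c(T_c)=\infty$. It is \emph{reachable} if legal moves lead to it from an initial state. Every reachable state satisfies
\begin{equation}\label{eq:inv}
\min_eT_e=T_c,\qquad \max_eT_e=T_c+q.
\end{equation}

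Since $D_c(\tau_0)=D_c(-\infty)$, the schedules are exactly the sequences of legal moves $(c_1,t_1),\dots,(c_m,t_m)$ from an initial state to a final one. Therefore \emph{$q$ is feasible if and only if some final state is reachable}.

\section{Decision problem for $k=2$}
By~\eqref{eq:inv}, a state is now determined by its color $c$ and its time $t$. We write it as $(c,t)$, and we write $\bar c$ for the other color. The legal moves lead to the states $(\bar c,s)$ with $t+q\le s\le D_c(t)$.

\begin{theorem}\label{thm:two}
For $k=2$ and intervals of arbitrary lengths, sorted by left endpoint, the decision problem can be solved in $O(n)$ time.
\end{theorem}
\begin{proof}
The left endpoints of color $c$ cut $[\tau_0,\infty)$ into half-open \emph{pieces} $[u,v)$, on each of which $D_c$ is constant. We compute these constants by a scan from right to left. For each color $c$ we keep a first-in first-out queue, which initially holds $(c,\tau_0)$, and a sorted list, which initially holds all pieces of that color except the first.

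While some queue is nonempty, remove its first state $(c,t)$ and process it as follows. If it is final, answer yes. If $t+q>D_c(t)$, do nothing. Otherwise, as long as the list of $\bar c$ starts with a piece $[u,v)$ such that $u\le D_c(t)$, delete this piece, and if $v>t+q$, append $(\bar c,\max(u,t+q))$ to the queue of $\bar c$. When both queues are empty, answer no.

Each piece is deleted at most once, so this takes $O(n)$ time. Every queued state is reachable, and pointers to predecessors recover a schedule. The states of one color come from successive pieces, so they are processed in order of time.

Suppose that the answer is no. We claim that for every reachable state $(c,t)$, some state $(c,t')$ with $t'\le t$ in the same piece is processed. It follows that no final state is reachable. The claim is clear for states in a first piece. Assume it for $(c,t)$, and consider a legal move to $(\bar c,s)$, where $s$ lies in a piece $[u,v)$ that is not the first. We have $t'+q\le s\le D_c(t')$. Hence $[u,v)$ is deleted no later than during the processing of $(c,t')$, say by $(c,t'')$ with $t''\le t'$. Since $t''+q\le s<v$, a state of time $\max(u,t''+q)\in[u,s]$ is then queued.
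\end{proof}

\section{Decision problem for $k\ge3$}\label{sec:many}

\subsection{Foundations of the algorithm}
We first bound the extent of the input. Call two consecutive endpoints $u<v$ a \emph{far pair} if $v-u\ge(k+1)q$. The far pairs split the endpoints into groups.

\begin{lemma}
Translating the groups so that every far pair remains far does not affect the feasibility of $q$.
\end{lemma}
\begin{proof}
Take a solution. If an interval of color $d$ contains a far pair, choose one such pair $u<v$ and move the representative to $u+(d+1)q$. Every other representative lies in the convex hull of a group. Each moved representative is now at distance at least $q$ from all representatives of other colors, and unmoved representatives of different groups are at least $q$ apart. Both facts remain true when we translate the unmoved representatives with their groups, and the moved ones with their $u$. So a color-spanning open interval of length $q$ would contain only unmoved representatives of one group, which is impossible.
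\end{proof}

The proof also transfers solutions between the two instances in $O(n\log n)$ time. We may thus assume that $\tau_0=0$ and that $b:=\max_ib_i=O(nq)$.

The \emph{checkpoints} are the numbers $a_i$ and $b_i-q$, the number $b$, and the multiples of $q$ in $[0,b]$. List them as $\tau_0<\dots<\tau_N=b$, where $N=O(n)$, and put $\tau_{N+1}=b+q$. \emph{Slot} $p$ is the interval $[\tau_p,\tau_{p+1})$. A slot has length at most $q$, every $D_c$ is constant on it, and every finite deadline is a checkpoint.

A state of time $\tau_N$ is final. Conversely, the first final state in a sequence of legal moves has time at most $b-q$. By~\eqref{eq:inv}, it has a legal move at time $\tau_N$. So $q$ is feasible if and only if a state of time $\tau_N$ is reachable.

\begin{definition}
A state $(c,T)$ \emph{dominates} $(c,T')$ if $T\le T'$ coordinatewise and $T_c,T'_c$ lie in the same slot.
\end{definition}

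\begin{lemma}\label{lem:dom}
Let $(c,T)$ dominate $(c,T')$, and let $(d,s')$ be a legal move from $(c,T')$ with $s'$ in slot $p$. Put $s=\max(T_d,\tau_p)$. Then $(d,s)$ is legal from $(c,T)$, and its result dominates the result of $(d,s')$.
\end{lemma}
\begin{proof}
We have $T_d\le s\le s'\le D_c(T'_c)=D_c(T_c)$, and $s$ lies in slot $p$. The formulas in~\eqref{eq:move} are nondecreasing in $T$ and $s$.
\end{proof}

Next we single out the moves in which the color that is ready first takes over as soon as it can. Given a reachable state $\sigma=(c,T)$, list the colors as $d_0=c,d_1,\dots,d_{k-1}$ so that the numbers $y_j=T_{d_j}$ are nondecreasing. By~\eqref{eq:inv}, we can extend both sequences by
\[
d_{j+k}=d_j,\qquad y_{j+k-1}=y_j+q.
\]
Let $\sigma_j$ be the state of color $d_j$ in which color $d_{j+i}$ has coordinate $y_{j+i}$, for $0\le i<k$. Then $\sigma_0=\sigma$. The move $(d_{j+1},y_{j+1})$ leads from $\sigma_j$ to $\sigma_{j+1}$, and it is legal if and only if $y_{j+1}\le D_{d_j}(y_j)$.

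\begin{definition}
The \emph{orbit} of $\sigma$ is the sequence $\sigma_0,\sigma_1,\dots$, continued for as long as these moves are legal.
\end{definition}

An infinite orbit contains a final state. Orbits are periodic: $\sigma_{j+k(k-1)}$ arises from $\sigma_j$ by adding $P=kq$ to every coordinate. This will let us store an orbit in constant space.

\subsection{Algorithm}
We maintain a set $\mathcal S$ of reachable states. To \emph{insert} a state, we stop with the answer yes if the state is final or its orbit is infinite. Otherwise we add its whole orbit to $\mathcal S$.

Fix a slot $p$ and colors $c,d,e$ with $d\ne c$ and $e\ne c$. A state $(c,T)\in\mathcal S$ is a \emph{candidate} for $(p,c,d,e)$ in two cases, and each case comes with a legal move.
\begin{itemize}
\item[(I)] $e=d$ and $T_d\le\tau_p\le D_c(T_c)$. The move is $(d,\tau_p)$.
\item[(II)] $e\ne d$, $\tau_p<T_d<\tau_{p+1}\le D_c(T_c)$, and $T_e\le T_d$. The move is $(d,T_d)$.
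\end{itemize}
Let $F$ be the set of the $k-2$ colors other than $c$ and $e$. By~\eqref{eq:move}, in both cases the result of the move lies in slot $p$ and is a nondecreasing function of the numbers
\begin{equation}\label{eq:key}
\max(T_f,\tau_p),\qquad f\in F.
\end{equation}
Every coordinate that we generate is a checkpoint plus an integer multiple of $q$. Let $\Lambda_p$ be the set of such numbers in $[\tau_p,\tau_p+2q]$. It has $O(n)$ elements, and by~\eqref{eq:inv} it contains the numbers~\eqref{eq:key}. For each $F$, fix a color $f_0\in F$. The algorithm is the following.

\begin{enumerate}
\item Insert the $k$ initial states.
\item For $p=0,\dots,N$, perform $k$ \emph{rounds}. In a round, do the following for all $c,d,e$ as above and all vectors $z\in\Lambda_p^{F\setminus\{f_0\}}$:
\begin{quote}
Among the candidates with $T_f\le z_f$ for all $f\in F\setminus\{f_0\}$, find one that minimizes $T_{f_0}$. If there is one, apply its move and insert the result.
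\end{quote}
\item Answer no.
\end{enumerate}
For $k=3$ the vector $z$ is empty, and $\Lambda_p$ is not computed.

\begin{lemma}
The algorithm is correct.
\end{lemma}
\begin{proof}
Only reachable states are inserted, so the answer yes is correct.

Let $(c,T)$ be a candidate at the start of a round. For the vector with $z_f=\max(T_f,\tau_p)$, the round finds a candidate whose numbers~\eqref{eq:key} are at most those of $T$. So the round inserts a state that dominates the result of the move of $(c,T)$.

Now suppose that $q$ is feasible and the algorithm answers no. Fix a sequence of legal moves from an initial state to a state of time $\tau_N$. By Observation~\ref{obs:dense}, it has fewer than $k$ moves in each slot. We show by induction that the result of its $h$th move in slot $p$ is dominated by a member of $\mathcal S$ after round $h$ of that slot.

Let this move be $(d,s')$. Before the round, some $(c,T)\in\mathcal S$ dominates the state from which the move is made. By Lemma~\ref{lem:dom}, it is enough to dominate the result of the legal move $(d,s)$ from $(c,T)$, where $s=\max(T_d,\tau_p)$. If $s=\tau_p$, then $(c,T)$ is a candidate of type (I). Otherwise $s=T_d\in(\tau_p,\tau_{p+1})$, and $D_c(T_c)\ge\tau_{p+1}$ because finite deadlines are checkpoints. If some $e\notin\{c,d\}$ has $T_e\le T_d$, then $(c,T)$ is a candidate of type (II). In both cases the previous paragraph applies. In the remaining case, $d$ has the unique smallest coordinate among the colors other than $c$. Then $(d,s)$ is the next move of the orbit with which $(c,T)$ was added, so its result is already in $\mathcal S$.

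For the last move we have $p=N$ and $s=\tau_N$. Hence a candidate of type (I) exists and a final state is inserted, a contradiction.
\end{proof}

\subsection{Efficient implementation}
We use range trees with the logarithmic method~\cite{BCKO,BS}. They maintain $n^{O(1)}$ weighted points in fixed dimension $\delta$ under insertions, and report a point of minimum weight in an axis-parallel query box, in $O(\log^{\delta+1}n)$ amortized time per operation. The quotients $\lfloor x/P\rfloor$ needed below are $O(n)$, so they can be found by binary search.

\subsubsection{Computing an orbit.}
Fix $0\le j<k(k-1)$. Write $y_j=t+h_0P$ and $y_{j+1}=s+h_0P$, with $h_0$ an integer and $t\in[0,P)$. For $h\ge h_0$, the move from $\sigma_{j+(h-h_0)k(k-1)}$ is illegal if and only if some interval $I_i$ of color $d_j$ satisfies
\[
a_i-hP>t\quad\text{and}\quad b_i-hP<s+q.
\]
Since $s\le t+q$, this forces $0<a_i-hP<2P$, which holds for at most two values of $h$ per interval. For each color, we store the resulting $O(n)$ points $(a_i-hP,b_i-hP,h)$ in advance, with weight $h$. One query then finds the first illegal move in the residue class of $j$. So $k(k-1)$ queries give the length of the orbit.

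\subsubsection{Finding a candidate.}
A finite orbit is a union of at most $k(k-1)$ \emph{progressions}
\[
\{(c,T+hP\mathbf 1): h_1\le h\le h_2\},\qquad T_c\in[0,P),
\]
where $\mathbf 1$ is the all-ones vector. For each triple $(c,d,e)$, we keep the progressions of color $c$ with $T_e\le T_d$ in two structures, both weighted by coordinate $f_0$. The first stores their first members. The second stores the points $(T,h_1,h_2)\in\mathbb R^{k+2}$.

Since $D_c$ is nondecreasing, the condition on $D_c(T_c)$ in (I) or (II) says that the time of the state is at least some $\lambda$, which we find by binary search. So we are looking for a stored state in a box. For a given $h$, one query to the second structure finds the best state with time in $[hP,(h+1)P)$: translate the box by $-hP\mathbf 1$ and require $h_1\le h\le h_2$.

In case (II), the time of a candidate lies in $(\tau_p-q,\tau_p+q)$, so two values of $h$ suffice. In case (I), $T_c\ge\lambda$ is the only lower bound. Hence, in each progression, only the first member satisfying this bound matters. That member is either the first of its progression or has its time in $[\lambda,\lambda+P)$. One query to the first structure and two to the second therefore suffice.

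\subsubsection{Total running time.}
There are $O(n)$ slots, each with $O(n^{k-3})$ searches and insertions. For every inserted state we record the candidate it came from and the orbit of that candidate. From these records we recover a sequence of moves ending in its first final state. It has $O(n)$ moves, by Observation~\ref{obs:dense}. This proves the following.

\begin{theorem}\label{thm:many}
For every fixed $k\ge3$ and intervals of arbitrary lengths, the decision problem can be solved in $O(n^{k-2}\log^{k+3}n)$ time.
\end{theorem}

\section{Optimization problem}\label{sec:opt}

\begin{lemma}\label{lem:cand}
If $q^*>0$, then $b_j-a_i=mq^*$ for some $i,j$ and some integer $1\le m<n$.
\end{lemma}
\begin{proof}
In an optimal realization, draw an arc from $i$ to $j$ whenever $r_j-r_i=q^*$. This digraph is acyclic. Call $i$ \emph{left} if $r_i=a_i$, and \emph{right} if $r_i=b_i$. A path with at least one arc from a left vertex to a right vertex proves the lemma, so suppose that there is none.

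If $j$ can be reached from a left vertex, possibly by an empty path, let $h_j$ be the largest length of such a path. Otherwise, let $-h_j$ be one more than the largest length of a path starting at $j$. Then $h$ increases strictly along arcs, is nonnegative at left vertices, and is nonpositive at right vertices. For small $\varepsilon>0$, the points $r_i+\varepsilon h_i$ thus form a realization.

Consider $k$ representatives of distinct colors. If they spanned exactly $q^*$, their extreme points were joined by an arc, so they now span more. If they spanned more than $q^*$, they still do for small $\varepsilon$. This contradicts optimality.
\end{proof}

\begin{theorem}\label{thm:main}
For intervals of arbitrary lengths, the \lmcsi\ problem can be solved in $O(n\log n)$ time if $k=2$, and in $O(n^{k-2}\log^{k+4}n)$ time for every fixed $k\ge3$.
\end{theorem}
\begin{proof}
Sort the endpoints. By Theorems~\ref{thm:two} and~\ref{thm:many}, it suffices to find $q^*$ with $O(\log n)$ calls to the decision algorithm and $O(n\log n)$ further time. We maintain an open interval $Q=(q^-,q^+)$ with $q^-\le q^*<q^+$. Initially $q^-=0$, and $q^+$ exceeds the extent of the input. Testing a value in $Q$ makes it an endpoint of $Q$. There are three stages.

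First, a binary search removes from $Q$ all values $(e'-e)/n$, where $e<e'$ are consecutive endpoints. The truth of $e'-e>nq$ is then the same for all $q\in Q$. Cut the sequence of endpoints into \emph{blocks} wherever this inequality holds. Let $\ell_e$ be the distance from an endpoint $e$ to the first endpoint of its block. Then $\ell_e\le2n^2q$ for all $q\in Q$.

Second, we remove from $Q$ all values $\ell_e/m$ with $1\le m\le2n^2$. These form $O(n)$ implicit sorted sequences, and in each we keep a range of values not yet discarded. Give the middle value of each range a weight equal to the size of the range, and compare the weighted median of these values with $q^*$. This takes $O(n)$ time and at most one call, and it discards at least a quarter of the remaining values. After $O(\log n)$ repetitions none remain. Then $m_e=\lfloor\ell_e/q\rfloor$ is constant on $Q$, and we find it by binary search.

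Third, we sort the linear functions $\varphi_e(q)=\ell_e-m_eq$ by Cole's parametric search~\cite{Cole}. Given $O(n)$ linear functions, this method uses $O(\log n)$ calls and $O(n\log n)$ further time, and it shrinks $Q$ until one sorted order is valid throughout $Q$.

We claim that now $q^*=q^-$. Otherwise $q^*\in Q$, and Lemma~\ref{lem:cand} gives endpoints $e,e'$ with $e'-e=mq^*$ and $1\le m<n$. They lie in the same block, so $m_{e'}-m_e=m$ and $\varphi_e(q^*)=\varphi_{e'}(q^*)$. The two functions have different slopes, so their order changes inside $Q$, a contradiction.

If $q^*>0$, one more call produces an optimal realization. If $q^*=0$, every realization is optimal.
\end{proof}

\section{Lower bounds}

\begin{proposition}\label{prop:benor}
For $k=2$ and unsorted unit intervals, \lmcsi\ requires $\Omega(n\log n)$ time in the algebraic computation tree model.
\end{proposition}
\begin{proof}
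Take intervals of one color starting at $10,20,\dots,10n$, and intervals of the other color starting at $x_1,\dots,x_n$. The set of $x\in\mathbb R^n$ with $q^*\ge2$ contains $\{15,25,\dots,10n+5\}^n$ and avoids the hyperplanes $x_j=10i$, $1\le i\le n$. So it has at least $n^n$ connected components. By Ben-Or's theorem~\cite{BO}, deciding membership in a subset of $\mathbb R^n$ with $C$ components takes $\Omega(\log C-n)$ steps.
\end{proof}

For $k=3$, Theorem~\ref{thm:main} is within a polylogarithmic factor of the input size. From now on let $k\ge4$ and $K=k-1$. We show that schedules can simulate a simple machine, that the machine can simulate a game, and that the game encodes satisfiability.

\subsection{From programs to intervals}
Fix a positive integer $V$. A \emph{configuration} of the machine consists of \emph{registers} $x_0,\dots,x_{K-1}\in[0,V]$ and an \emph{arrangement}, which is a bijection from the colors to the set $\mathbb Z_k$ of \emph{roles}. We write $X@\rho$ for the statement that color $X$ has role $\rho$. A \emph{program} is a sequence of instructions of three kinds, where $v\in\{0,\dots,V\}$.
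\begin{itemize}
\item $\Up(X@\rho,z,v)$ asserts that $X@\rho$ implies $x_z\le v$.
\item $\Lo(X@\rho,z,v)$ asserts that $X@\rho$ implies $x_z\ge v$.
\item $\Door(X@\rho,z)$ offers an optional \emph{swap}, provided that $X@\rho$ holds. In a swap, $X$ exchanges roles with the color $Y$ of role $\rho+1$, and $x_z$ is set to any value in $[0,V]$.
\end{itemize}
An \emph{exact execution} starts in any configuration, changes it only by swaps, and satisfies all assertions. A \emph{loose execution} must also satisfy all assertions, but it has two more freedoms. Registers may increase between instructions. Also, a swap may be replaced by a \emph{faulty swap}, which leads to any configuration in which $X$ has role $\rho+1$ and $Y$ does not have role $\rho$.

\begin{lemma}\label{lem:machine}
From a program with $L\ge1$ instructions one can construct $O(k^3L)$ intervals of equal length with $k$ colors, and a value $q$, with the following properties. If the program has an exact execution, then $q$ is feasible. If $q$ is feasible, then the program has a loose execution.
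\end{lemma}
\begin{proof}
\emph{Construction.} Let $W=2V+1$ and $q=KW$. A \emph{barrier} of color $c$ at $u$ is an input interval $[u,u+V+q]$ of color $c$. By (S1), its effect is to exclude the shifts $[t,t']$ of color $c$ with $t<u$ and $t'>u+V$.

For $0\le j\le J=3kKL$, \emph{station} $j$ is the interval $[jW,jW+V]$. \emph{Stretch} $j$ is the open interval between stations $j$ and $j+1$. A switch at $jW+o$ in station $j$ has \emph{offset} $o$. Station $j$ will carry register $j\bmod K$, and stretch $j$ will carry role $j\bmod k$. We start with a barrier of every color at every $jW$.

Since $k$ and $K$ are coprime, any $kK$ consecutive integers realize all pairs of residues modulo $k$ and $K$. Instruction number $i$, for $0\le i<L$, gets an \emph{active} station $j\in[(3i+1)kK,(3i+2)kK)$ with $j\equiv z\pmod K$, as follows.
\begin{itemize}
\item For $\Up(X@\rho,z,v)$, take $j-1\equiv\rho\pmod k$ and add a barrier of color $X$ at $jW+v-V$.
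\item For $\Lo(X@\rho,z,v)$, take $j\equiv\rho\pmod k$ and add a barrier of color $X$ at $jW+v$.
\item For $\Door(X@\rho,z)$, take $j-1\equiv\rho\pmod k$ and remove the barrier of color $X$ at $jW$. We call station $j$ a \emph{door}.
\end{itemize}
The indices of active stations differ by at least $2K$ from each other and from $0$ and $J$. Consider shifts that run from one station to the next. Since $W>2V$, the barrier of an $\Up$ instruction excludes exactly those of color $X$ that end in station $j$ with offset greater than $v$. The barrier of a $\Lo$ instruction excludes exactly those of color $X$ that start in station $j$ with offset less than $v$.

\emph{From an exact execution to a schedule.} Traverse the stations, performing each instruction at its active station. The first shift has the color whose initial role is $-1$. At a door where a swap is made, place no switch. At every other station $j$, switch to the color of role $j\bmod k$, with offset $x_{j\bmod K}$. The assertions and the removed barriers give (S1).

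A color whose shift ends in station $j$ normally starts again in station $j+K$ with the same offset, which is exactly $q$ later. The only exception is a swap at station $j+K$. The color is then the $Y$ of that swap, and it starts again in station $j+2K$. Hence (S2) holds.

\emph{From a schedule to a loose execution.} Every station that is not a door contains a switch. Suppose that a stretch contains a switch. On at least one side of it, the next $K$ stations exist and are not doors. This gives $k$ switches that span less than $q$, contrary to Observation~\ref{obs:dense}. In the same way, using the next $K-1$ stations on one side, no station contains two switches.

So each stretch $j$ lies in one shift, whose color we call $\gamma_j$. Each station $j$ either has exactly one switch, whose offset we call $o_j$, or has none and is said to be \emph{skipped}. A skipped station is a door, and the shift through it has the color $X$ of that door.

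If a shift ends in station $i$ and a later shift of the same color starts in station $j$, then (S2) gives
\begin{equation}\label{eq:rest}
j\ge i+K,\qquad\text{and}\quad o_j\ge o_i\ \text{ if }j=i+K.
\end{equation}
In particular, two stretches in different shifts have different colors if their indices differ by at most $K$.

Let $K\le j<J$, and suppose that none of the stations $j-K+1,\dots,j$ is skipped. Then $\gamma_{j-K},\dots,\gamma_j$ are distinct. We define a configuration $\Gamma_j$ by giving $\gamma_i$ the role $i\bmod k$ for $j-K\le i\le j$, and setting $x_{i\bmod K}=o_i$ for $j-K<i\le j$. If $\Gamma_{j-1}$ and $\Gamma_j$ are both defined, then $\gamma_j=\gamma_{j-k}$, and $o_j\ge o_{j-K}$ by~\eqref{eq:rest}. So the arrangement is unchanged and no register decreases. If $j$ is the active station of an assertion, its barrier forces $\Gamma_j$ to satisfy it.

It remains to compare $\Gamma_{j-1}$ with $\Gamma_{j+K}$ when the station $j$ of $\Door(X@\rho,z)$ is skipped. Here $X=\gamma_{j-1}=\gamma_j$ passes from role $\rho$ to role $\rho+1$, and $Y=\gamma_{j-k}$. If $\gamma_{j+K}\ne Y$, this is a faulty swap. Suppose that $\gamma_{j+K}=Y$. We claim that $\gamma_{j+i}=\gamma_{j+i-k}$ for $1\le i<K$. By induction on $i$, the $K$ stretches before stretch $j+i$ show every color except $Y$ and $\gamma_{j+i-k}$. Moreover $\gamma_{j+i}\ne\gamma_{j+K}=Y$, which proves the claim. Now~\eqref{eq:rest} gives $o_{j+i}\ge o_{j+i-K}$ for these $i$. So only $X$ and $Y$ change roles, and only $x_z$ can decrease. This is a swap followed by increases.
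\end{proof}

\subsection{From games to programs}
A \emph{game} has counters $y_0,\dots,y_{k-2}\in\{0,\dots,U\}$ with given initial values, where $U\ge1$, and a sequence of \emph{steps} $(i,f,g)$. Here $1\le i\le k-2$, and $f,g$ are nondecreasing maps from $\{0,\dots,U\}$ to itself. In such a step, the player either replaces $y_0$ by $f(y_0)$ or replaces $y_i$ by $g(y_i)$. The player wins if all counters end at $0$.

Let $H=U+1$ and $V=3H$. Register $x_z$ will hold counter $y_z$. A swap erases a register, so to apply a map we try its arguments one at a time, from largest to smallest. The arrangement records whether the map has already been applied, and which choice the player made. We use five arrangements, whose roles are listed below.
\[
\begin{array}{c|ccccc}
\text{color}&\ \ 0\ \ &\ \ 1\ \ &\ \ 2\ \ &\ \ 3\ \ &\ c\ge4\ \\\hline
A&0&1&2&3&c\\
B&2&0&1&3&c\\
C&k-1&1&0&2&c-1\\
C'&k-1&2&0&1&c-1\\
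A'&k-1&0&1&2&c-1
\end{array}
\]
A step $(i,f,g)$ is simulated by four \emph{passes}. The choice of $f$ follows $A\to B\to A'$, and the choice of $g$ follows $A\to C\to C'\to C\to A'$. Each pass has three \emph{resting arrangements}: $A,B,C$ for pass~1, $B,C,C'$ for passes~2 and~3, and $B,C,A'$ for pass~4. Each pass also has one or two \emph{routes}, listed in the next table. A route turns a source arrangement into a target arrangement by advancing one color $X$ from role $\rho_0$ to role $\rho_1$. It depends on a parameter $v\in\{0,\dots,U\}$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{pass}&\text{route}&\ X\ &\rho_0,\rho_1&\ z\ &u&w&\pi,\ \pi'\\\hline
1&A\to B&0&0,\ 2&0&v&\ H+f(v)\ &\ 0@2,\ 2@0\\
1&A\to C&2&\ 2,\ k\equiv0\ &0&v&2H+v&\ 0@2,\ 2@0\\
2&\ C\to C'\ &1&1,\ 2&i&v&g(v)&\ 3@3,\ 1@2\\
3&C'\to C&3&1,\ 2&i&v&v&\ 1@0,\ 3@2\\
4&B\to A'&0&2,\ k-1&0&H+v&v&\text{none}\\
4&C\to A'&2&0,\ 1&0&\ 2H+v\ &v&\text{none}
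\end{array}
\]
Write $\Forbid(X@\rho)$ for $\Lo(X@\rho,0,1)$ followed by $\Up(X@\rho,0,0)$. Even a loose execution can pass this pair only if $X@\rho$ is false. The code of a route is as follows.
\begin{enumerate}
\item $\Up(X@\rho_0,z,u)$.
\item For $\rho=\rho_0,\dots,\rho_1-1$, let $Y$ be the color of role $\rho+1$ in the source. Put $\Door(X@\rho,z)$. Then put $\Forbid(Y@\rho')$ for every role $\rho'\notin\{\rho,\rho+1\}$ that $Y$ has in no resting arrangement.
\item $\Forbid(X@\rho)$ for $\rho_0<\rho<\rho_1$.
\item If $\pi,\pi'$ are listed, $\Lo(\pi',0,2H)$ followed by $\Up(\pi,0,2H-1)$.
\item $\Lo(X@\rho_1,z,w)$.
\end{enumerate}
A pass runs through $v=U,U-1,\dots,0$, and contains the code of each of its routes for each $v$. It ends with $\Forbid(X@\rho_0)$ for each of its routes. After pass~4 we rename every color $c$ as $c-1\bmod k$, which turns $A'$ into $A$.

\begin{lemma}\label{lem:route}
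Suppose that a loose execution enters the code of a route in a resting arrangement. Then either it keeps its arrangement and no register decreases, or it passes from the source to the target. In the second case, $x_z\le u$ on entry, $x_z\ge w$ on exit, and no other register decreases.
\end{lemma}
\begin{proof}
By the first table, the source is the only resting arrangement in which $X$ has one of the roles $\rho_0,\dots,\rho_1-1$. So an execution that does not use the first door uses none. An execution that uses the first door starts in the source. It must then use all the doors, by item~3, since every swap, faulty or not, advances $X$ by one role.

Consider its first faulty swap, if any, and let it be made at role $\rho$. Afterwards $Y$ has a role outside $\{\rho,\rho+1\}$. By item~2, $Y$ has this role in some resting arrangement. The first table shows that this can happen only at the last door of each of the first four routes. The roles of $X$ and $Y$ are then, respectively,
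\[
0@2\text{ and }2@0;\qquad 2@0\text{ and }0@2;\qquad 1@2\text{ and }3@3;\qquad 3@2\text{ and }1@0.
\]
In each case both $\pi$ and $\pi'$ hold, and item~4 cannot be passed. So no swap is faulty, the target is reached, and only $x_z$ can decrease. Items~1 and~5 give the two bounds.
\end{proof}

\begin{lemma}\label{lem:game}
From a game with $s\ge1$ steps one can construct a program with $O(k^2Us)$ instructions such that the following holds. If the game can be won, the program has an exact execution. If the program has a loose execution, the game can be won.
\end{lemma}
\begin{proof}
The program begins with $\Forbid(X@\rho)$ for all $\rho\ne X$, which forces arrangement $A$. Then it has $\Lo(0@0,z,y_z)$ for each initial value $y_z$. The passes of all steps come next. The program ends with $\Up(0@0,z,0)$ for all $z$.

\emph{Suppose that there is a loose execution.} We construct a play such that, between steps, the arrangement is $A$ and $x_z\ge y_z$ for all $z$. The last instructions then show that the play wins.

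Consider a step $(i,f,g)$. Each pass ends by forbidding its sources. By Lemma~\ref{lem:route}, the execution therefore follows $A\to B\to A'$ or $A\to C\to C'\to C\to A'$, and it takes each of the corresponding routes exactly once.

In the first case, let $v_1,v_4$ be the parameters used in passes~1 and~4. Lemma~\ref{lem:route} gives $y_0\le v_1$ and $H+f(v_1)\le H+v_4$. At the end, $x_0\ge v_4\ge f(y_0)$, and no other register has decreased. We let the player choose $f$.

In the second case, let the parameters be $v_1,\dots,v_4$. The lemma gives $y_0\le v_1\le v_4$, $y_i\le v_2$, and $g(v_2)\le v_3$. At the end, $x_0\ge v_4\ge y_0$ and $x_i\ge v_3\ge g(y_i)$, and no other register has decreased. We let the player choose $g$.

\emph{Suppose that there is a winning play.} We construct an exact execution with $x_z=y_z$ between steps. It follows the routes that correspond to the player's choice. It takes each of them at the parameter $v$ for which $u$ equals the current value of $x_z$, and it sets $x_z=w$ in every swap. This updates the registers as in the game. We check the assertions.

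The $\Forbid$ instructions hold by construction. Item~1 concerns only the source, and the execution leaves the source before $u$ drops below $x_z$. In item~4, the only resting arrangement satisfying $\pi$ is $B$, where $H\le x_0<2H$. The only one satisfying $\pi'$ is $C$ or $C'$, where $x_0\ge2H$. In passes 1--3, item~5 concerns only the target. It holds there because $w$ does not increase as $v$ decreases. In pass~4 the same argument applies to $A'$, and in $B$ and $C$ we have $x_0\ge H>w$.
\end{proof}

\subsection{From satisfiability to games}
Put $\kappa=k-2$. In the \emph{selection problem} we are given $M=2^\beta$ with $\beta\ge1$, and sets $S_{h,i}\subseteq\{0,\dots,M-1\}$ for $1\le h\le m$ and $1\le i\le\kappa$. We must decide whether there are $\alpha_1,\dots,\alpha_\kappa\in\{0,\dots,M-1\}$ such that every $h$ has an $i$ with $\alpha_i\in S_{h,i}$.

\begin{lemma}\label{lem:select}
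An instance of the selection problem can be turned into a game with $U=2\kappa(M-1)+m$ and $2\kappa(\beta+m)$ steps, which can be won if and only if the answer is yes.
\end{lemma}
\begin{proof}
Initially $y_0=U$, and $y_i=2(M-1)+m$ for $i\ge1$. The game consists of an opening, phases $h=1,\dots,m$, and a closing.

The opening and the closing each have one step $(i,f_j,f_j)$ for every $1\le i\le\kappa$ and $0\le j<\beta$, where $f_j(v)=\max(v-2^{j+1},0)$. Phase $h$ has, for each $i$ in turn, the two steps
\[
(i,\mathrm{id},g_{h,i})\quad\text{and}\quad(i,g_h,g_h).
\]
The map $g_h$ subtracts $1$ from every positive $v$ with $v\equiv m-h+1\pmod2$. The map $g_{h,i}$ subtracts $1$ from every $v=2\alpha+m-h+1$ with $\alpha\in S_{h,i}$. Both fix all other values. All these maps are nondecreasing.

Suppose that $\alpha_1,\dots,\alpha_\kappa$ solve the instance. In the opening, apply $f_j$ to $y_i$ if bit $j$ of $\alpha_i$ is $0$, and to $y_0$ otherwise. This gives
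\[
y_i=2\alpha_i+m,\qquad y_0=2\sum_i(M-1-\alpha_i)+m.
\]
In phase $h$, choose $i^*$ with $\alpha_{i^*}\in S_{h,i^*}$. Always apply $g_{h,i}$ to $y_i$. Apply $g_h$ to $y_0$ if $i=i^*$, and to $y_i$ otherwise. Every counter then drops by exactly $1$. In the closing, make the choices opposite to those of the opening. All counters reach $0$.

Conversely, take a winning play. The opening and the closing each reduce the sum of the counters by at most $2\kappa(M-1)$. By parity, a counter drops at most once in a phase. The initial sum is $4\kappa(M-1)+(\kappa+1)m$, so every counter drops by exactly $1$ in every phase. Write the value of $y_i$ after the opening as $2\alpha_i+m$. Its value at the start of phase $h$ is then $2\alpha_i+m-h+1$. In that phase, $y_0$ drops in some step $(i,g_h,g_h)$. The counter $y_i$ must therefore drop through $g_{h,i}$, so $\alpha_i\in S_{h,i}$. Any $\alpha_i$ outside $\{0,\dots,M-1\}$ is never used in this way, and we replace it by $0$.
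\end{proof}

SETH~\cite{IP} states that for every $\delta>0$ there is a $d$ such that $d$-SAT on $\nu$ variables cannot be solved in $O(2^{(1-\delta)\nu})$ time.

\begin{theorem}\label{thm:lower}
The following hold for the decision version of \lmcsi\ on sorted unit intervals.
\begin{itemize}
\item[(a)] Under SETH, for every fixed $k\ge4$ and $\varepsilon>0$, it cannot be solved in $O(n^{k-2-\varepsilon})$ time.
\item[(b)] If $k$ is part of the input, it is strongly NP-hard, and it is W[2]-hard with parameter $k$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:select}, \ref{lem:game} and~\ref{lem:machine} reduce the selection problem to the decision problem with
\[
n\le M\,(k+\beta+m)^{O(1)}
\]
intervals of equal length. A bound of the same form holds for the integer endpoints and for the time needed to construct and sort the intervals. Repeated intervals of one color can be deleted, and scaling gives unit length.

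(a) We may assume $\varepsilon<1$. Take a $d$-CNF formula with $\nu$ variables and $m=O(\nu^d)$ clauses. Split the variables into $\kappa$ groups of at most $\beta=\lceil\nu/\kappa\rceil$ variables each. Let $S_{h,i}$ consist of the assignments to group $i$ that satisfy clause $h$. The selection problem has a solution if and only if the formula is satisfiable, and $n\le2^{\nu/\kappa}\nu^{O(d)}$. An $O(n^{\kappa-\varepsilon})$-time algorithm would solve $d$-SAT in $2^{(1-\varepsilon/\kappa)\nu}\nu^{O(dk)}$ time for every $d$, contradicting SETH.

(b) The same reduction from 3-SAT, with one variable per group, has polynomial size and polynomially bounded numbers. For W[2]-hardness we reduce from Dominating Set with parameter $\kappa$, which is W[2]-complete~\cite{DF}. Let $M$ be the number of vertices, rounded up to a power of two, and let $S_{h,i}$ be the closed neighborhood of the $h$th vertex, for every $i$.
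\end{proof}

\section{Open problems}
Under SETH, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the exponent of $n$ for every fixed number of colors. Two questions about lower-order factors remain. Proposition~\ref{prop:benor} does not apply to sorted input, and we do not know whether the optimization problem for $k=2$ can then be solved in $O(n)$ time, as the decision problem can. For $k\ge3$ we have not tried to minimize the logarithmic factors. In particular, it would be interesting to know whether $O(n\log n)$ time suffices for three colors.

\end{document}
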